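\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mm}{\mathfrak m}
\renewcommand{\d}{{\mathrm d}}
\newcommand{\ms}{(X,\d,\mm)}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\AVR}{{\rm AVR}}

\title{\bf Maz'ya--Shaposhnikova via the triangle inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
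We give a short proof of the generalized Maz'ya--Shaposhnikova formula of Han, Pinamonti, Xu and Zambanini on metric measure spaces, under their original hypotheses and for all $p\geq1$ at once. The proof integrates one pointwise inequality and passes to the limit. It uses no approximation of the function and no density argument. For completeness we also derive the version of the formula involving the asymptotic volume ratio.
\end{abstract}

\section{Introduction}

For $p\geq 1$ and $s\in(0,1)$, the Gagliardo seminorm of a function $u$ on $\R^N$ is given by
\[
[u]_{s,p}^p:=\int_{\R^N}\int_{\R^N}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\,\d x\,\d y .
\]
Bourgain, Brezis and Mironescu \cite{BBM} discovered that, after rescaling, it recovers the $L^p$ norm of the gradient as $s\uparrow1$. At the other endpoint it recovers the norm of the function itself. Indeed, by a theorem of Maz'ya and Shaposhnikova \cite{MS}, if $u\in L^p(\R^N)$ has finite seminorm for some $s$, then
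\begin{equation}\label{MS}\tag{MS}
\lim_{s\downarrow0}s\,[u]_{s,p}^p=\frac{2N\omega_N}{p}\,\|u\|_{L^p}^p,
\end{equation}
where $\omega_N$ is the volume of the unit ball.

Versions of \eqref{MS} on metric measure spaces were obtained by Han--Pinamonti \cite{HP}, Han \cite{Han} and Han--Pinamonti--Xu--Zambanini \cite{HPXZ}. The main theorem of the last paper, restated below as Theorem \ref{th:main}, allows any complete separable space and general symmetric mollifiers. Its proof splits $X\times X$ according to both the distance between the two points and the ratio of their distances from a base point. The resulting terms are estimated one by one, and the cases $p=1$ and $p>1$ are treated separately.

More economical arguments have since appeared for related statements. Gao--Yu--Zhang \cite[Section 2]{GYZ} deal with power kernels under an upper volume bound. Davoli--Di Fratta--Giorgio--Pinamonti \cite[Lemma 3.1]{DDGP2} deal with translation invariant kernels on $\R^N$, continuing \cite{DDGP1}. The work closest to ours is Pinamonti's decoupling theorem \cite[Section 2]{Pin}, which concerns proper spaces and interaction measures whose marginal densities are uniformly bounded and converge weakly-$*$. These three arguments have two stages: the limit is computed for functions with bounded support, and is then extended to $L^p$ by approximation. In \cite{Pin} this takes a truncation lemma, a stability lemma, a remainder estimate on the square of the support, and a final three-term comparison. None of the three results is stated under the hypotheses of \cite{HPXZ}, where the space need not be proper and the mass of the mollifiers is prescribed only through an iterated limit.

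In this note we prove the theorem of \cite{HPXZ} in a single stage, working with $u$ throughout. The starting point is that, for $a,b\in\R$ and $p\geq1$,
\begin{equation}\label{T}\tag{T}
\Big|\,|a-b|-\big(|a|^p+|b|^p\big)^{1/p}\Big|\leq 2\min\{|a|,|b|\}.
\end{equation}
To see this, note that $|a-b|$ and $(|a|^p+|b|^p)^{1/p}$ both lie between $|a|-|b|$ and $|a|+|b|$. They therefore differ by at most $2|b|$ and, by symmetry, by at most $2|a|$. We take $a=u(x)$ and $b=u(y)$ with $x$ and $y$ far apart. One of the two points must then lie outside a large ball, so the right-hand side of \eqref{T} involves only the tail of $u$.

Some of the ingredients are taken from earlier work. The separation of short-range from long-range interactions and the use of Fatou's lemma are as in \cite{HPXZ}. Minkowski's inequality with respect to the interaction measure is used in \cite{GYZ,Pin} to control the approximation error. The elementary inequality \eqref{T} is a relative of the one behind the Brezis--Lieb lemma \cite{BL}, and an $\eps$-dependent inequality of that type occurs in \cite{HPXZ}. Our contribution is to apply Minkowski's inequality directly to \eqref{T}. This makes the approximation, the remainder estimate and the distinction of cases unnecessary.

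\section{Main results}

\subsection{General theory}

Throughout, $p\in[1,\infty)$, $(X,\d)$ is a complete separable metric space, and $\mm$ is a locally finite Borel measure on $X$. Such a measure is $\sigma$-finite, so Tonelli's theorem applies. We write $B_R(x)$ for the open ball and $B_R^c(x)$ for its complement.

By \emph{mollifiers} we mean a sequence $(\rho_n)_{n\in\N}$ of non-negative, symmetric, measurable functions on $\{(x,y)\in X\times X:x\neq y\}$. Their energies and tail masses are
\begin{align*}
\E_n(u)&:=\iint_{\{x\neq y\}}|u(x)-u(y)|^p\rho_n(x,y)\,\d\mm(x)\,\d\mm(y),\\
\tau_{n,R}(x)&:=\int_{B_R^c(x)}\rho_n(x,y)\,\d\mm(y).
\end{align*}
The following hypotheses are those of \cite[Assumption 2.1]{HPXZ}.

\begin{assumption}\label{ass}
The mollifiers have three properties.
\begin{itemize}
\item[A)] For some constant $L\geq0$ and all $x\in X$,
\[
\lim_{R\to\infty}\liminf_{n\to\infty}\tau_{n,R}(x)=\lim_{R\to\infty}\limsup_{n\to\infty}\tau_{n,R}(x)=L.
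\]
\item[B)] Whenever $u\in L^p$ and $\E_{n_0}(u)<\infty$ for some $n_0$, we have for all $R>0$
\begin{equation}\label{near}
\lim_{n\to\infty}\iint_{\{0<\d(x,y)<R\}}|u(x)-u(y)|^p\rho_n(x,y)\,\d\mm(x)\,\d\mm(y)=0.
\end{equation}
\item[C)] For every sufficiently large $R$, the quantity $\sup_{n\in\N,\,x\in X}\tau_{n,R}(x)$ is finite.
\end{itemize}
\end{assumption}

\begin{theorem}[{\cite[Theorem 2.2]{HPXZ}}]\label{th:main}
Under Assumption \ref{ass}, every $u\in L^p$ with $\E_{n_0}(u)<\infty$ for some $n_0\in\N$ satisfies
\begin{equation}\label{GMS}\tag{GMS}
\lim_{n\to\infty}\E_n(u)=2L\|u\|_{L^p}^p .
\end{equation}
\end{theorem}

\begin{proof}
Since $\tau_{n,R}$ is non-increasing in $R$, property C) provides $R_0$ and $C$ such that $\tau_{n,R}\leq C$ for all $n$ and all $R\geq R_0$. Fix $x_0\in X$ and $R\geq R_0$. Let $\mu_{n,R}$ be the measure $\rho_n\,\mm\otimes\mm$ restricted to $\{\d(x,y)\geq R\}$, and set
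\[
\F_{n,R}:=\iint|u(x)-u(y)|^p\,\d\mu_{n,R}.
\]
By the symmetry of $\rho_n$, every measurable $f\geq0$ satisfies
\begin{equation}\label{marg}
\iint\big(f(x)+f(y)\big)\,\d\mu_{n,R}=2\int_X f\,\tau_{n,R}\,\d\mm .
\end{equation}

Two points at distance at least $R$ cannot both lie in $B_{R/2}(x_0)$. Hence, with $w:=|u|^p\,\mathbf 1_{B^c_{R/2}(x_0)}$, inequality \eqref{T} gives
\[
\Big|\,|u(x)-u(y)|-\big(|u(x)|^p+|u(y)|^p\big)^{1/p}\Big|^p\leq 2^p\big(w(x)+w(y)\big)
\]
whenever $\d(x,y)\geq R$. The triangle inequality in $L^p(\mu_{n,R})$, together with \eqref{marg} for $f=|u|^p$ and for $f=w$, now yields
\begin{equation}\label{key}
\bigg|\F_{n,R}^{1/p}-\Big(2\int_X|u|^p\tau_{n,R}\,\d\mm\Big)^{1/p}\bigg|
\leq 2\Big(2C\int_{B^c_{R/2}(x_0)}|u|^p\,\d\mm\Big)^{1/p}=:\eps_R .
\end{equation}
Since $0\leq|u|^p\tau_{n,R}\leq C|u|^p\in L^1$, Fatou's lemma applies in both directions:
\begin{equation}\label{fatou}
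\begin{aligned}
\liminf_{n\to\infty}\F_{n,R}^{1/p}&\geq\Big(2\int_X|u|^p\liminf_{n\to\infty}\tau_{n,R}\,\d\mm\Big)^{1/p}-\eps_R,\\
\limsup_{n\to\infty}\F_{n,R}^{1/p}&\leq\Big(2\int_X|u|^p\limsup_{n\to\infty}\tau_{n,R}\,\d\mm\Big)^{1/p}+\eps_R .
\end{aligned}
\end{equation}
By B), $\E_n(u)-\F_{n,R}\to0$ as $n\to\infty$, so we may replace $\F_{n,R}$ by $\E_n(u)$ on the left. As $R\to\infty$, both right-hand sides tend to $(2L)^{1/p}\|u\|_{L^p}$ by A) and dominated convergence. This proves \eqref{GMS}.
\end{proof}

\begin{remark}
The bounds \eqref{fatou} hold for every $u\in L^p$ without B). It follows that, under A) and C), condition \eqref{near} is also necessary for a given $u$ to satisfy \eqref{GMS}. Indeed, if \eqref{GMS} holds, then
\[
\limsup_{n\to\infty}\big(\E_n(u)-\F_{n,R}\big)=2L\|u\|_{L^p}^p-\liminf_{n\to\infty}\F_{n,R}\longrightarrow0\qquad\text{as }R\to\infty .
\]
The left-hand side is non-negative and non-decreasing in $R$, so it vanishes for every $R$. For the Euclidean counterpart of this equivalence see \cite[Section 1.1]{DDGP2}.
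\end{remark}

\begin{remark}
Only the triangle inequality was used in the target space. The proof therefore applies unchanged to Borel maps into a separable metric space $(Y,\d_Y)$ with base point $y_0$. One reads $\d_Y(u(x),u(y))$ for $|u(x)-u(y)|$ and $\d_Y(u(x),y_0)$ for $|u(x)|$, in the assumptions as well as in the conclusion. Metric-valued formulas of this kind are studied in \cite{Pin}.
\end{remark}

\subsection{Applications and Examples}

We now recover the geometric form of the formula, \cite[Theorem 2.16]{HPXZ}, so that it too has a complete proof here. The verification of Assumption \ref{ass} is a condensed version of the one in \cite[Lemma 2.11]{HPXZ}, and we claim no new idea for it.

\subsubsection*{Volume growth conditions}

Fix a strictly increasing, unbounded $C^1$ function $V:[0,\infty)\to[0,\infty)$.

\begin{condition}\label{cond:vol}
There are constants $\AVR\geq0$ and $k,r_0>0$ such that, for all $x\in X$,
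\[
\lim_{r\to\infty}\frac{\mm(B_r(x))}{V(r)}=\AVR
\qquad\text{and}\qquad
\mm(B_r(x))\leq kV(r)\quad\text{for }r\geq r_0 .
\]
\end{condition}

The constant $\AVR$ is the asymptotic volume ratio relative to $V$. The condition holds, for example, if the limit is independent of $x$, the ratio $\mm(B_r(x))/V(r)$ is non-increasing in $r$ (the generalized Bishop--Gromov inequality), and its limit as $r\downarrow0$ is bounded in $x$.

\subsubsection*{Mollifiers of radial type}

\begin{condition}\label{cond:rad}
We have $\rho_n(x,y)=\tilde\rho_n(\d(x,y))$, where the functions $\tilde\rho_n\in C^1(0,\infty)$ are strictly decreasing and
\begin{itemize}
\item[a)] $\lim_{n\to\infty}\tilde\rho_n(r)=0$ for each $r$, and $\lim_{r\to\infty}\tilde\rho_n(r)V(r)=0$ for each $n$;
\item[b)] $\tilde\rho_n/\tilde\rho_m$ is non-decreasing whenever $n>m$;
\item[c)] $\lim_{R\to\infty}\lim_{n\to\infty}\int_R^\infty V'(r)\tilde\rho_n(r)\,\d r=1$.
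\end{itemize}
\end{condition}

By a), each $\tilde\rho_n$ decreases strictly to $0$ at infinity, and is therefore positive.

\begin{lemma}\label{lem}
Conditions \ref{cond:vol} and \ref{cond:rad} imply Assumption \ref{ass} with $L=\AVR$.
\end{lemma}

\begin{proof}
Let $R\geq r_0$. Writing $\tilde\rho_n(t)=\int_t^\infty|\tilde\rho_n'(r)|\,\d r$ and using Tonelli's theorem, we get
\begin{equation}\label{layer}
\tau_{n,R}(x)+\mm(B_R(x))\,\tilde\rho_n(R)=\int_R^\infty\mm(B_r(x))\,|\tilde\rho_n'(r)|\,\d r .
\end{equation}
Integration by parts and a) give
\[
J_{n,R}:=\int_R^\infty V(r)\,|\tilde\rho_n'(r)|\,\d r=V(R)\tilde\rho_n(R)+\int_R^\infty V'(r)\tilde\rho_n(r)\,\d r,
\]
so $\lim_{R\to\infty}\lim_{n\to\infty}J_{n,R}=1$ by a) and c).

\medskip
\noindent{\sl Property A).} The right-hand side of \eqref{layer} lies between
\[
J_{n,R}\,\inf_{r\geq R}\frac{\mm(B_r(x))}{V(r)}\qquad\text{and}\qquad J_{n,R}\,\sup_{r\geq R}\frac{\mm(B_r(x))}{V(r)} .
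\]
Let $n\to\infty$, recalling that $\tilde\rho_n(R)\to0$, and then let $R\to\infty$.

\medskip
\noindent{\sl Property B).} For any $R>0$ and $n>n_0$, condition b) bounds the integral in \eqref{near} by $\E_{n_0}(u)\,\tilde\rho_n(R)/\tilde\rho_{n_0}(R)$. This tends to $0$ by a).

\medskip
\noindent{\sl Property C).} For $R$ large there is $n_1$ such that $J_{n,R}\leq2$ for all $n\geq n_1$. For these $n$, identity \eqref{layer} gives $\tau_{n,R}\leq 2k$. For each of the finitely many $m<n_1$, condition b) gives $\tau_{m,R}\leq\tau_{n_1,R}\,\tilde\rho_m(R)/\tilde\rho_{n_1}(R)$.
\end{proof}

\subsubsection*{Asymptotic formulas}

The next statement is an immediate consequence of Theorem \ref{th:main} and Lemma \ref{lem}.

\begin{theorem}[{\cite[Theorem 2.16]{HPXZ}}]\label{th:geo}
Under Conditions \ref{cond:vol} and \ref{cond:rad}, every $u\in L^p$ with $\E_{n_0}(u)<\infty$ for some $n_0\in\N$ satisfies
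\[
\lim_{n\to\infty}\E_n(u)=2\,\AVR\,\|u\|_{L^p}^p .
\]
\end{theorem}

\begin{example}
Suppose that Condition \ref{cond:vol} holds with $V(r)=r^N$. For any sequence $s_n$ decreasing strictly to $0$, the functions $\tilde\rho_n(r)=\frac{s_np}{N}\,r^{-N-s_np}$ satisfy Condition \ref{cond:rad}, the integral in {\rm c)} being $R^{-s_np}$. Hence
\[
\lim_{s\downarrow0}s\iint_{\{x\neq y\}}\frac{|u(x)-u(y)|^p}{\d(x,y)^{N+sp}}\,\d\mm(x)\,\d\mm(y)=\frac{2N}{p}\,\AVR\,\|u\|_{L^p}^p
\]
for every $u\in L^p$ such that the double integral is finite for some $s>0$. In $\R^N$ we have $\AVR=\omega_N$, and this is \eqref{MS}.
\end{example}

\end{document}
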